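\documentclass[prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bk}{{\bf k}}
\begin{document}

\title{Pass bands of metallic photonic crystals in a magnetic host and width of the left-handed range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice of conducting wires in a host with a negative permeability $\mu$ is opaque, but a nonmagnetic cladding of the wires is known to restore backward waves. We find how much of the negative-$\mu$ range is restored by a nonmagnetic region of arbitrary shape. On the scale $s=1/(1-\mu)$, the total width of all pass bands and the width of the left-handed range both equal the fraction of the magnetic energy of a wire stored in this region, to within an explicit error. The bounds are proved for any decay constant of the host, without homogenization or a thin-wire approximation. For thin wires a concentric cladding is asymptotically optimal. A sum rule for magnetic resonators placed between the wires is also derived.
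\end{abstract}

\maketitle

Veselago \cite{ve} pointed out that a medium with negative $\epsilon$ and $\mu$ carries backward waves, whose energy flows against the wave vector. Such left-handed materials are usually built from two ingredients. A metallic photonic crystal (MPC) of thin wires supplies $\epsilon<0$ below its cutoff frequency $\omega_0$ \cite{pen}, and split rings \cite{sm} or a ferrite supply $\mu<0$.

Pokrovsky and Efros \cite{pe} showed that these ingredients are not independent. Their dispersion equation for thin round wires has no propagating solution when the space between the wires has $\mu<0$. Dewar \cite{dew} and Marqu\'es and Smith \cite{ms} observed that the waves return if a nonmagnetic cladding separates each wire from the host. Dewar calculated the bands for concentric claddings, and transmission through such a structure has been measured \cite{rd}. For split rings, Simovski, Belov, and He \cite{sbh} found a backward band in a model of dipoles midway between the wires. Lamacz and Schweizer \cite{ls} derived negative effective parameters in a homogenization limit. These works treat particular geometries or limits. To our knowledge, none of them bounds the bandwidth that other shapes could give.

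Here we show that the bandwidth is fixed by one number, whatever the shape of the cladding. Let ${\cal P}$ be the set of values of $s=1/(1-\mu)\in(0,1)$ at which some wave propagates, and let ${\cal B}$ be the set at which a backward wave propagates. Under the conditions stated below, their total lengths satisfy
\begin{equation}
\label{main}
p-\delta\le|{\cal B}|\le|{\cal P}|\le p+\delta,\qquad
\delta\le\Delta(q)\equiv\frac{2q}{(1-q)^2}.
\end{equation}
Here $p$ is the fraction of the energy of a coaxial field stored in the nonmagnetic region, $q=(2b/d)^2$, $b$ is the radius of a circle enclosing this region and the wires, and $d$ is the lattice constant. The opacity found in Ref.~\cite{pe} is the case $p=\delta=0$.

We begin with the usual inductance argument and what it leaves out. We then derive a sum rule for the bands and deduce Eq.~(\ref{main}). After that we find the best cladding, allow for the dispersion of the host, and turn to resonators placed between the wires.

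The argument of Refs.~\cite{dew,ms} amounts to the following. A wire of radius $R$ with a concentric cladding of radius $b$ has an inductance
\begin{equation}
\label{ind}
L\propto\ln(b/R)+\mu\ln(d/b)
\end{equation}
to logarithmic accuracy. A negative $\epsilon$ requires $L>0$, which holds on a fraction $\ln(b/R)/\ln(d/R)$ of the interval $0<s<1$. This estimate keeps one field pattern. However, a boundary between positive and negative $\mu$ supports infinitely many surface modes, and each of them broadens into a band. A suitable shape can put these resonances anywhere in the interval. A bound valid for all shapes has to account for all of them.

Our tools for this come from other problems. The variable $s$ is Bergman's \cite{berg}. Bloch spectra in this variable have been studied for inclusions without wires \cite{np}, and traces have been used to estimate total bandwidths on periodic graphs \cite{ks}.

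Now we formulate the problem. The cell of a square lattice is $Y=\{|x|,|y|<a\}$, with $a=d/2$. It contains perfectly conducting wires of cross section $W$ (one or several smooth domains), a nonmagnetic region $C$, and a magnetic region $M$ with a real relative permeability $\mu<0$. The permittivity is $\epsilon_0$ outside the wires. The interface between $C$ and $M$ consists of finitely many smooth closed curves that do not touch the wires. Until we come to the resonators, $W$ and $C$ lie in the disk $r<b$, where $b<a$.

As in Ref.~\cite{pe}, the electric field $u$ is along the wires and $\bk$ is normal to them. The field obeys $\nabla\cdot[\mu({\bf r})^{-1}\nabla u]+(\omega/c)^2u=0$ and vanishes on $W$. Multiplying the weak form of this equation by the permeability of the host gives
\begin{equation}
\label{weak}
\int_C\nabla u\cdot\nabla\bar v=s\,e(u,v),\qquad
e(u,v)=\int_Y(\nabla u\cdot\nabla\bar v+\kappa^2u\bar v),
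\end{equation}
for all Bloch functions $v$ that vanish on $W$. Here $\kappa=\sqrt{|\mu|}\,\omega/c$ is the decay constant of the host. We treat $s$ and $\kappa$ as independent parameters and define ${\cal P}$ and ${\cal B}$ at a fixed, arbitrary $\kappa\ge0$. The value $\kappa=0$ is the magnetostatic limit.

Let $X$ be the space of functions in $H^1(Y)$ that vanish on $W$, with the scalar product $e$. Let $X_\bk$ be the subspace obeying the Bloch condition, and let $X_D\subset X_\bk$ be the subspace vanishing on $\partial Y$. Denote by $Ju$ the restriction of $\nabla u$ to $C$. To a closed subspace $Z$ with the orthogonal projector $\Pi_Z$ we assign the operator
\begin{equation}
\label{T}
T[Z]=J\,\Pi_ZJ^*,\qquad \Tr T[Z]=\sum_j\int_C|\nabla h_j|^2,
\end{equation}
where $h_j$ is an orthonormal basis of $Z$. One has $0\le T[Z]\le1$, and $T$ is additive over orthogonal sums. Write $T_\bk=T[X_\bk]$, $T_D=T[X_D]$, and $T_N=T[X]$. The nonzero eigenvalues of $T_\bk$ are exactly the values of $s$ at which Eq.~(\ref{weak}) has a nonzero solution in $X_\bk$.

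Equation (\ref{weak}) is a transmission problem with the coefficients $1-s$ in $C$ and $-s$ in $M$. For a smooth interface such a problem is of Fredholm type unless the ratio of the coefficients is $-1$ \cite{fred}. The essential spectra of $T_\bk$, $T_D$, and $T_N$ therefore lie in $\{0,\frac12,1\}$.

Choose a smooth vector function $\boldsymbol\phi$ that vanishes on $C$ and differs from ${\bf r}$ by a periodic function. The substitution $u=e^{i\bk\cdot\boldsymbol\phi}v$, with periodic $v$, leaves $J$ unchanged and adds to $e$ lower-order terms polynomial in $\bk$. Hence $T_\bk$ is analytic in $\bk$, and $T_\bk-T_0$ is compact. Along any segment in the Brillouin zone the isolated eigenvalues form analytic branches \cite{kato}.

Applying the Hellmann--Feynman formula to Eq.~(\ref{weak}) and using $1/\mu=-s/(1-s)$, we get
\begin{equation}
\label{flux}
e(u,u)\,\bk\cdot\frac{\partial s}{\partial\bk}
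=2(1-s)\,\bk\cdot\int_Y\frac{{\rm Im}(\bar u\nabla u)}{\mu({\bf r})}.
\end{equation}
The integrand is a positive multiple of the Poynting vector. We therefore call a wave backward if it lies on a branch that descends as $|\bk|$ grows in a fixed direction within the first zone. Its energy flux has a negative projection on $\bk$, except at isolated points of the branch where the projection vanishes. Ascending branches are forward.

To count the branches we use Krein's spectral shift function $\xi(s;B,A)$, defined for bounded self-adjoint operators with a trace-class difference. We need the following known properties \cite{ssf}.

(i) $\int\xi\,ds=\Tr(B-A)$, and $\xi(s;B,A)=\xi(s;B,A')+\xi(s;A',A)$.

(ii) If $B\ge A$, then $\xi\ge0$. If in addition $B-A$ has rank one, then $\xi\le1$.

(iii) Outside the essential spectrum $\xi$ is integer valued. It is constant between the eigenvalues of $A$ and $B$, and it jumps at any eigenvalue of $B$ that is not an eigenvalue of $A$.

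(iv) There $\xi$ equals the spectral flow: the net number of eigenvalues that cross $s$ upward along any norm-continuous path of compact perturbations from $A$ to $B$.

Let $n_\bk(s)$ be the number of backward crossings of the level $s$ minus the number of forward ones, on the segment from $0$ to $\bk$. We show below that $T_0-T_\bk$ is of trace class. Then (iv) and (i) give the sum rule
\begin{equation}
\label{sum}
n_\bk(s)=\xi(s;T_0,T_\bk),\qquad
\int_0^1n_\bk(s)\,ds=\Tr(T_0-T_\bk).
\end{equation}
The projectors in Eq.~(\ref{T}) do not depend on $C$. Thus the right-hand side is an integral over $C$ of a density determined by the wires alone, although the individual bands depend on $C$ in a complicated way.

Next we need an estimate for multipole fields. Take an annulus whose squared ratio of radii is $q<1$. Call one boundary circle near and the other far, and let $\tau=\pm\ln r$ increase toward the far one. Let $h_1,\dots,h_N$ be orthonormal with respect to $e$ and solve $\nabla^2h=\kappa^2h$ in the annulus. Suppose that the angular average of either $h_j$ or $\partial_\tau h_j$ vanishes on the far circle. Then
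\begin{equation}
\label{lem}
\sum_j{\rm Re}\oint_{\rm near}\bar h_j\,\partial_\tau h_j\,d\theta\le\Delta(q).
\end{equation}

To prove this, write $h=(2\pi)^{-1/2}\sum_mf_m(\tau)e^{im\theta}$ and $I_m={\rm Re}(\bar f_mf_m')$. The contour integral in Eq.~(\ref{lem}) has the real part $\sum_mI_m({\rm near})$. Since $f_m''=(m^2+\kappa^2r^2)f_m$, we have
\begin{equation}
\label{grow}
I_m'=|f_m'|^2+(m^2+\kappa^2r^2)|f_m|^2\ge2|m|I_m .
\end{equation}
The function $I_0$ is nondecreasing and vanishes on the far circle, so $I_0({\rm near})\le0$.

For $m\ne0$ the energy of the harmonic in the annulus is $E_m=I_m({\rm far})-I_m({\rm near})$, and $E_m\le e(h,h)$. Integration of Eq.~(\ref{grow}) gives $I_m({\rm far})\ge q^{-|m|}I_m({\rm near})$, that is,
\[
I_m({\rm near})\le c_mE_m,\qquad c_m=\frac{q^{|m|}}{1-q^{|m|}}.
\]
On the two-dimensional space of solutions $f_m$, the Hermitian form $I_m({\rm near})$ has one positive and one negative square, while $E_m$ is positive definite. Diagonalizing them together, we find a linear functional $x_m$ with $I_m({\rm near})\le c_m|x_m(h)|^2$ and $|x_m(h)|^2\le E_m$. Bessel's inequality gives $\sum_j|x_m(h_j)|^2\le1$. The left-hand side of Eq.~(\ref{lem}) is therefore at most $\sum_{m\ne0}c_m\le2q/(1-q)^2$.

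Now we define $p$ and $\delta$. The orthogonal complement ${\cal H}$ of $X_D$ in $X$ consists of the solutions of $\nabla^2h=\kappa^2h$ in $Y\setminus W$ that vanish on $W$. Let $\ell(h)$ be the flux of $\nabla h$ through the circle $r=a$. It is a bounded functional on ${\cal H}$, since it is determined by $f_0$ in the annulus $b<r<a$. It is positive for the solution $\psi$ that equals 1 on $\partial Y$. Let ${\cal H}'$ be its kernel, and let $h_0$ be a unit vector of ${\cal H}$ orthogonal to ${\cal H}'$. We set
\begin{equation}
\label{pd}
p=\int_C|\nabla h_0|^2,\qquad \delta=\Tr T[{\cal H}'].
\end{equation}

At $\kappa=0$ Green's formula gives $\ell(h)=e(h,\psi)$, so that $h_0=\psi/\sqrt\gamma$ with $\gamma=e(\psi,\psi)$. In this case $p$ is the fraction of the magnetic energy stored in $C$ for a coaxial line whose outer conductor is the cell wall.

For any $h\in{\cal H}$, Green's formula in the disk $r<b$ gives
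\[
\int_C|\nabla h|^2\le\int_{r<b}(|\nabla h|^2+\kappa^2|h|^2)
={\rm Re}\oint_{r=b}\bar h\,\partial_\tau h\,d\theta ,
\]
with $\tau=\ln r$. Apply Eq.~(\ref{lem}) to a basis of ${\cal H}'$, with the near circle $r=b$ and the far circle $r=a$. This gives $\delta\le\Delta(b^2/a^2)$, the last inequality of Eq.~(\ref{main}). It follows that
\begin{equation}
\label{br}
T_D\le T_\bk\le T_N,\qquad \Tr(T_N-T_D)=p+\delta<\infty ,
\end{equation}
which also justifies Eq.~(\ref{sum}).

The upper bound now follows. Discard $s=\frac12$ and the countably many eigenvalues of $T_D$ and $T_N$. Any remaining $s\in{\cal P}$ is an eigenvalue of some $T_\bk$. By (ii) and (iii), $\xi(\,\cdot\,;T_\bk,T_D)$ is at least 1 on one side of $s$. By (i) and (ii) it does not exceed $\xi(\,\cdot\,;T_N,T_D)$, which is constant near $s$. Hence $\xi(s;T_N,T_D)\ge1$, and
\begin{equation}
\label{up}
|{\cal P}|\le\int\xi(s;T_N,T_D)\,ds=p+\delta .
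\end{equation}
This bound covers all bands and all directions in the plane, and it requires no symmetry. Its right-hand side is the integral over $C$ of a fixed integrable function, so it tends to zero with the area of $C$. No choice of resonant shape can make a vanishing amount of nonmagnetic material open a finite part of the range.

For the lower bound we assume that $W$ is symmetric under the reflections $x\to-x$ and $y\to-y$, as a round wire is. The region $C$ remains arbitrary. The reflections preserve $e$, ${\cal H}$, and $\ell$, so $h_0$ is even in $x$ and in $y$. It then takes equal values on opposite sides of the cell and belongs to $X_0$. Consequently $T_0\ge T_D+T[h_0]$, where $T[h_0]$ has rank at most one and trace $p$. By (i)--(iii), $\xi(s;T_0,T_D)\ge1$ on a set of length at least $p$.

Let $\Pi$ be the projector onto $X_\bk\ominus X_D\subset{\cal H}$, and put $\vartheta_\bk=e(\Pi h_0,\Pi h_0)$. Split $J\Pi$ as $J\Pi_{h_0}\Pi+J\Pi_{{\cal H}'}\Pi$. The Hilbert--Schmidt norm of the first term is $\sqrt{p\vartheta_\bk}$, and that of the second is at most $\sqrt\delta$. Thus
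\[
\Tr(T_\bk-T_D)\le\bigl(\sqrt{p\vartheta_\bk}+\sqrt\delta\bigr)^2 .
\]
The nonnegative integer $\xi(s;T_\bk,T_D)$ can differ from zero only on a set of at most this length. Since $n_\bk=\xi(s;T_0,T_D)-\xi(s;T_\bk,T_D)$, we obtain
\begin{equation}
\label{low}
|{\cal B}|\ge\bigl|\{s:n_\bk(s)\ge1\}\bigr|\ge p-\bigl(\sqrt{p\vartheta_\bk}+\sqrt\delta\bigr)^2 .
\end{equation}

Take the corner of the zone, $\bk_*=(\pi/d,\pi/d)$. A function $u\in X_{\bk_*}$ is antiperiodic in both directions. Its part that is even in $x$ and $y$ vanishes on $\partial Y$ and is therefore orthogonal to $h_0$. The other parts are orthogonal to $h_0$ by symmetry. Hence $\vartheta_{\bk_*}=0$, and Eq.~(\ref{low}) gives $|{\cal B}|\ge p-\delta$. This completes the proof of Eq.~(\ref{main}). In particular, the values of $s$ at which waves propagate but none is backward occupy a length of at most $2\delta$.

For thin wires these backward waves are long compared with $d$ and exist in every direction. To see this, let $\kappa=0$ and let $W$ lie in the disk $r\le R$. No symmetry is needed here, because $\psi$ is constant on $\partial Y$ and so belongs to $X_0$.

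Extend $u\in X_\bk$ by zero into $W$, and let $\tilde u$ be the function harmonic in all of $Y$ that equals $u$ on $\partial Y$. The distribution $\nu=\nabla^2\psi$ is a positive measure on $\partial W$ of total mass $\gamma$. Since $e(\tilde u,\psi)=0$ and $u=0$ on $\partial W$, we have $e(u,\psi)=\int\tilde u\,d\nu$.

For $\bk$ in the first zone, the Fourier series of $u$ gives $\|u\|\le\|\nabla u\|/k$ in $L^2(Y)$. The Poincar\'e inequality gives $\|u-\tilde u\|\le d\,\|\nabla u\|/(\sqrt2\pi)\le\|\nabla u\|/k$. The mean value theorem then bounds $|\tilde u|$ on $W$ by $2\|\nabla u\|/[\sqrt\pi\,k(a-R)]$. Using $\gamma\le2\pi/\ln(a/R)$, we find
\begin{equation}
\label{theta}
\vartheta_\bk=\sup_{u\in X_\bk}\frac{|e(u,\psi)|^2}{\gamma\,e(u,u)}
\le\frac{8}{k^2(a-R)^2\ln(a/R)} .
\end{equation}
So the right-hand side of Eq.~(\ref{low}) is close to $p-\delta$ as soon as $kd\gg[\ln(d/R)]^{-1/2}$.

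Now we find the best cladding for a centered round wire of radius $R$, again at $\kappa=0$. Let $f=\pi R^2/d^2$ and $F=|C|/d^2$ be the volume fractions of the metal and of the nonmagnetic material. Restriction to the disk $r<a$ does not increase the energy. The traces over ${\cal H}$ and ${\cal H}'$ are therefore bounded by the corresponding traces for the disk. There an orthogonal basis is
\[
\ln(r/R),\qquad (r^m-R^{2m}r^{-m})e^{\pm im\theta},\quad m\ge1,
\]
and the logarithm is absent for ${\cal H}'$. After normalization, the two functions of order $m$ contribute the energy density
\[
\frac{2m\,r^{2m-2}\,[1+(R/r)^{4m}]}{\pi a^{2m}\,[1-(R/a)^{4m}]}
\le\frac{4m\,q^{m-1}}{\pi a^2(1-q)}
\]
for $R<r<b$. We sum over $m$ and integrate over $C$. Equation (\ref{lem}) bounds the same sum, so the multipoles contribute at most
\begin{equation}
\label{d1}
\delta_1=\min\left\{\Delta(q),\ \frac{16F}{\pi(1-q)^3}\right\},\qquad\delta\le\delta_1 .
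\end{equation}
The logarithm contributes the density $1/[2\pi r^2\ln(a/R)]$. At a given area its integral is largest for a concentric shell. Hence, for every shape of $C$,
\begin{equation}
\label{best}
|{\cal P}|\le\frac{\ln(1+F/f)}{\ln(\pi/4f)}+\delta_1 .
\end{equation}

For the concentric shell $R<r<b$, the angular average of $\psi$ is $(\gamma/2\pi)\ln(r/R)$. Therefore $p\ge(\gamma/2\pi)\ln(b/R)$. Comparison with the circle circumscribed about the cell gives $\gamma\ge2\pi/\ln(\sqrt2a/R)$, and so
\begin{equation}
\label{coax}
|{\cal B}|\ge\frac{\ln(1+F/f)}{\ln(\pi/2f)}-\delta_1 .
\end{equation}

The logarithmic terms in Eqs.~(\ref{best}) and (\ref{coax}) coincide asymptotically as $f\to0$. Thus, for thin wires, no cladding of the same volume improves on the concentric one, apart from a correction of order $F$. Both bounds reproduce the estimate from Eq.~(\ref{ind}), which is thereby shown to hold with all surface modes included. For example, a shell with $f=10^{-4}$ and $b=10R$ has $0.45\le|{\cal B}|\le|{\cal P}|\le0.54$. Dewar's choice $b=\sqrt{Rd}$ \cite{dew,rd} gives exactly one half of the range in the limit $f\to0$. For $f\le0.04$ the right-hand side of Eq.~(\ref{coax}) is positive at all sufficiently small $F>0$, so even an arbitrarily thin shell produces backward waves.

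We now allow for the dispersion of the host. For
\[
\mu=\frac{\omega^2-\omega_m^2}{\omega^2-\omega_r^2}
\quad\text{one has}\quad
s=\frac{\omega^2-\omega_r^2}{\omega_m^2-\omega_r^2}.
\]
A length in $s$ is then a fraction of the negative-$\mu$ band on the scale of $\omega^2$, but $\kappa$ varies across the band. Let $A_\bk\ge\omega_0^2/c^2$ be the operator $-\nabla^2$ with the Bloch condition and with $u=0$ on the wires. Then $T_\bk=J(A_\bk+\kappa^2)^{-1}J^*$, with the adjoint taken in $L^2$. Since $\|JA_\bk^{-1/2}\|\le1$,
\begin{equation}
\label{ret}
0\le T_\bk|_{\kappa=0}-T_\bk\le\frac{\kappa^2c^2}{\omega_0^2}=|\mu|\frac{\omega^2}{\omega_0^2}.
\end{equation}
No band is displaced by more than this amount.

Let $\omega_m/\omega_0\to0$ at a fixed geometry. The displacement tends to zero uniformly on any interval $s\ge s_1>0$. The union over $\bk$ of the magnetostatic spectra is closed, so the lengths of its shrinking neighborhoods tend to its own length. The transparent fraction of the band therefore has an upper limit of at most $p+\delta$.

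Next take an $s$ outside the magnetostatic spectra of $T_0$ and $T_{\bk_*}$. It stays outside them for small $\kappa$, so the spectral flow $n_{\bk_*}(s)$ does not change. By Fatou's lemma the left-handed fraction has a lower limit of at least $p-\delta$. Thus, far below the cutoff, Eq.~(\ref{main}) gives the actual bandwidth, with $p$ and $\delta$ taken at $\kappa=0$.

We come now to the question left open in Ref.~\cite{pe}, that of magnetic resonators placed between the wires. We model them as islands with a resonant isotropic $\mu$, keep the round wires, and put $\kappa=0$. The same calculation applies to nonmagnetic holes in a magnetic host, so let $K$ stand for either kind of island. It is a bounded smooth region of any shape, possibly with several components. Its closure meets neither its own lattice translates nor the disks $r<\rho$ around the wire axes, where $R<\rho\le a$. Let $F_K=|K|/d^2$.

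Let $J$ now be the restriction of $\nabla u$ to $K$, and choose $\boldsymbol\phi$ to vanish on $K$. By Eq.~(\ref{weak}), the eigenvalues of $T_\bk$ are $1-s$ for magnetic islands and $s$ for holes. Equation (\ref{sum}) becomes $\int n_\bk\,ds=\pm\Tr(T_\bk-T_0)$, with the upper sign for magnetic islands.

To evaluate the trace, let ${\cal G}_\bk$, $\bk\ne0$, be the space of all Bloch functions, with no condition on the wires. Let ${\cal G}_0$ be the space of periodic functions with zero average over the wire surface. The operator $T[{\cal G}_\bk]$ has the kernel $\nabla_{\bf r}\nabla_{{\bf r}'}G_\bk({\bf r}-{\bf r}')$, where
\[
G_\bk({\bf r})=\frac1{d^2}\sum_{{\bf g}\ne-\bk}\frac{e^{i(\bk+{\bf g})\cdot{\bf r}}}{|\bk+{\bf g}|^2}
\]
and ${\bf g}$ runs over the reciprocal lattice. Away from the nonzero lattice points one has $-\nabla^2(G_\bk-G_0)=1/d^2$. The difference ${\bf r}-{\bf r}'$ never reaches these points when ${\bf r}$ and ${\bf r}'$ are in the closure of $K$. The difference of the kernels is therefore smooth, and
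\begin{equation}
\label{kohn}
\Tr\bigl(T[{\cal G}_\bk]-T[{\cal G}_0]\bigr)=F_K .
\end{equation}
This step is the analog of Kohn's sum rule for Coulomb lattices \cite{clark}.

Let $w_\bk\in{\cal G}_\bk$ be the potential of uniform surface currents on the wires, phased with $\bk$. It is defined by requiring that $e(v,w_\bk)$ be the average of $v$ over the wire surface. We have the orthogonal decompositions
\[
{\cal G}_\bk=X_\bk\oplus{\rm span}(w_\bk)\oplus Z_\bk,\qquad
{\cal G}_0=X_0\oplus Z_0 .
\]
The functions in $Z_\bk$ and $Z_0$ are harmonic outside the wires and have zero average over the wire surface. By Green's formula and the Bloch condition, the energy of such a function outside the circle $r=\rho$ is ${\rm Re}\oint_{r=\rho}\bar h\,\partial_\tau h\,d\theta$ with $\tau=-\ln r$. Apply Eq.~(\ref{lem}) with the near circle $r=\rho$ and the far circle $r=R$. It shows that $\Tr T[Z_\bk]$ and $\Tr T[Z_0]$ both lie between $0$ and $\Delta(R^2/\rho^2)$. Thus $T_\bk-T_0$ is of trace class, and Eq.~(\ref{kohn}) gives
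\begin{equation}
\label{srr}
\left|\int_0^1n_\bk(s)\,ds\mp(F_K-\eta_\bk)\right|\le\Delta(R^2/\rho^2),\qquad
\eta_\bk=\frac{\int_K|\nabla w_\bk|^2}{\int_Y|\nabla w_\bk|^2}.
\end{equation}
The quantity $\eta_\bk$ is the fraction of the magnetic energy of the bare wire currents that falls inside the islands.

For magnetic resonators, Eq.~(\ref{srr}) says that the backward bands exceed the forward ones in total width by $F_K-\eta_\bk$, up to the stated error. Overlapping bands are counted separately here. Backward waves are guaranteed whenever
\begin{equation}
\label{crit}
\eta_\bk<F_K-\Delta(R^2/\rho^2),
\end{equation}
that is, whenever the resonators take a smaller share of the wires' magnetic energy than of the volume. The opaque crystal of Ref.~\cite{pe} corresponds formally to the borderline case $\eta_\bk=F_K=1$.

Outside the wires $w_\bk=G_\bk$, by the mean value theorem. At a fixed $\bk\ne0$ the numerator of $\eta_\bk$ is thus independent of $R$, while the denominator is $(2\pi)^{-1}\ln(d/R)+O(1)$. So Eq.~(\ref{crit}) holds for any given shape and position of the resonators once the wires are thin enough. The net backward width then tends to $F_K$. By Bergman's sum rule \cite{berg}, this is the width of the range in which the resonators alone have a negative effective permeability. For holes the sign is reversed: nonmagnetic material placed away from thin wires gives a net forward width $F_K$.

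In summary, the opacity of an MPC in a negative-$\mu$ host and its removal by a cladding are two cases of one estimate. For a nonmagnetic region of any shape, the transparent part of the negative-$\mu$ range has length $p$ and supports backward waves, both to within the explicit error in Eq.~(\ref{main}). For thin wires this makes the concentric cladding optimal, and a related sum rule gives a sufficient condition for backward waves with separate resonators. The results are proved for perfect conductors, a lossless isotropic magnetic material, and waves polarized along the wires. Losses, gyrotropy, and oblique propagation are not covered.

\begin{thebibliography}{99}
\bibitem{ve} V. G. Veselago, Sov. Phys. Usp. {\bf 10}, 509 (1968).
\bibitem{pen} J. B. Pendry, A. J. Holden, W. J. Stewart, and I. Youngs, Phys. Rev. Lett. {\bf 76}, 4773 (1996).
\bibitem{sm} D. R. Smith, W. J. Padilla, D. C. Vier, S. C. Nemat-Nasser, and S. Schultz, Phys. Rev. Lett. {\bf 84}, 4184 (2000); R. A. Shelby, D. R. Smith, and S. Schultz, Science {\bf 292}, 77 (2001).
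\bibitem{pe} A. L. Pokrovsky and A. L. Efros, Phys. Rev. Lett. {\bf 89}, 093901 (2002).
\bibitem{dew} G. Dewar, Proc. SPIE {\bf 4806}, 156 (2002); J. Appl. Phys. {\bf 97}, 10Q101 (2005); New J. Phys. {\bf 7}, 161 (2005).
\bibitem{ms} R. Marqu\'es and D. R. Smith, Phys. Rev. Lett. {\bf 92}, 059401 (2004).
\bibitem{rd} M. Z. Radwan and G. Dewar, arXiv:1908.01378.
\bibitem{sbh} C. R. Simovski, P. A. Belov, and S. He, arXiv:cond-mat/0211205.
\bibitem{ls} A. Lamacz and B. Schweizer, arXiv:1509.00708.
\bibitem{berg} D. J. Bergman, Phys. Rep. {\bf 43}, 377 (1978).
\bibitem{np} R. Lipton and R. Viator, arXiv:1512.06062; E. Bonnetier, C. Dapogny, and F. Triki, arXiv:1702.01798.
\bibitem{ks} E. Korotyaev and N. Saburova, arXiv:2106.08661.
\bibitem{fred} M. Costabel and E. Stephan, J. Math. Anal. Appl. {\bf 106}, 367 (1985); A.-S. Bonnet-Ben Dhia, L. Chesnel, and P. Ciarlet, Jr., ESAIM Math. Model. Numer. Anal. {\bf 46}, 1363 (2012).
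\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap. VII.
\bibitem{ssf} M. Sh. Birman and D. R. Yafaev, St. Petersburg Math. J. {\bf 4}, 833 (1993); N. A. Azamov, A. L. Carey, and F. A. Sukochev, Commun. Math. Phys. {\bf 276}, 51 (2007).
\bibitem{clark} See C. B. Clark, Phys. Rev. {\bf 109}, 1133 (1958).
\end{thebibliography}

\end{document}
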